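\documentclass[preprint,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Alice-Bob Multi-Peakons in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The four Alice-Bob peakon systems of Lou and Qiao were known to have one-peakon solutions and, in two cases, two-peakon solutions. We solve all four in closed form, up to the first collision or blow-up, for generic data with any number of peaks, of any signs and in any order. When Alice and Bob share their peaks and the products of their amplitudes are equal, we classify the positive solutions by their spectra and obtain explicit global $N$-peakons. Standing decaying multi-peakons, whose existence had been doubted, exist for every $N$.
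\end{abstract}

\maketitle

\section{Introduction}

Integrable equations that couple a field at two distant points have been studied widely since Ablowitz and Musslimani found the nonlocal nonlinear Schr\"odinger equation \cite{AM}. In the Alice-Bob (AB) systems of Lou and Huang \cite{LH}, Alice's field $A(x,t)$ interacts with Bob's field
$$\bar A(x,t)=A(x_0-x,\,t_0-t),$$
its image under shifted parity and delayed time reversal.

Lou and Qiao \cite{LQ} imposed this relation on the two-component model of Xia, Qiao and Zhou \cite{XQZ}, which contains an arbitrary function $H$, and obtained the Alice-Bob peakon (ABP) systems. They treated four choices of $H$, which we call Examples 1--4 as they do. They found a one-peakon solution in each example and two-peakon solutions in Examples 2 and 4, and they left the integrability of the $N$-peakon dynamics open. In Examples 1 and 3 the peakon stands still and decays. There they found no multi-peakons and suggested that there may be none.

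Later work on the nonlocal equations has dealt with local well-posedness \cite{KR}. More is known about the peakons of the two-component model. Its two-peakon solutions are given in \cite{XQZ}. The interlacing case, where the peaks of the two components alternate, was solved in \cite{CHS} for the system of \cite{SQQ} behind Example 4, and in \cite{DZ} for the Xia-Qiao system \cite{XQ} behind Example 2. Shuaib and Lundmark raised the problem of finding the non-interlacing solutions of the latter \cite[Remark 1.1]{SL}. With a product rule different from that of \cite{LQ,XQZ}, the case where all peaks are shared was solved for the FORQ (modified Camassa-Holm) equation \cite{CS1}, for the system of \cite{SQQ} with positive amplitudes \cite{CS2}, and for complex reductions \cite{ACS}. Hay, Hone, Novikov and Wang \cite{HHNW} showed that for smooth solutions $H$ can be removed from the Lax pair.

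In this letter we reduce the peakon dynamics, for every $H$, to one lattice that does not contain $H$. We solve this lattice by a matrix exponential, with no assumption on the signs or the order of the peaks (Theorem \ref{T1}). This gives the generic multi-peakon solution of all four examples, and also the non-interlacing solutions asked for in \cite{SL} (Theorem \ref{T3}). For shared peaks with equal amplitude products we show that the AB condition fixes all norming constants, which leads to an $N$-peakon formula in terms of the spectrum alone (Theorem \ref{T2}). Finally, we construct standing decaying $N$-peakons (Theorem \ref{T4}) and decide, for positive amplitudes, when the $N$-peakon systems written in \cite{LQ} have a solution (Theorem \ref{T5}).

\section{The Alice-Bob peakon lattice with Lax pairs, conservation laws and closed-form solutions}

After a translation we may take $x_0=t_0=0$. The ABP system is
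\begin{equation}\label{ABP}
m_t=(mH)_x+mH-\tfrac12 mQ,\qquad m=A-A_{xx},\qquad Q=(A-A_x)(\bar A+\bar A_x).
\end{equation}
Here $H=h(A,\bar A,A_x,\bar A_x)$, where $h$ is any $C^1$ function with the invariance $h(u,v,u',v')=h(v,u,-v',-u')$. Reflecting \eqref{ABP} gives
\begin{equation}\label{Bob}
\bar m_t=(\bar mH)_x-\bar mH+\tfrac12\bar mQ .
\end{equation}
If $A$ and $\bar A$ are regarded as independent, \eqref{ABP} and \eqref{Bob} form the model of \cite{XQZ}.

We look for solutions
\begin{equation}\label{ans}
A=\sum_{j=1}^Np_je^{-|x-q_j|},\qquad \bar A=\sum_{j=1}^Nr_je^{-|x-q_j|},\qquad q_1<\dots<q_N .
\end{equation}
One of $p_j,r_j$ may vanish, but not both, so the two fields need not share their peaks. For a function $F$ of $(A,\bar A,A_x,\bar A_x)$ we put $F\delta_{q_j}=\av F_j\delta_{q_j}$, where $\av F_j$ is the mean of $F$ along the segment joining the left and right limits of its arguments at $q_j$. This is Volpert's rule \cite{V}. It reproduces the peakon equations of \cite{LQ,XQZ}, and for the FORQ equation it gives the weak peakons of \cite{GLOQ}.

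Introduce
$$\alpha_j=p_je^{q_j},\quad \beta_j=r_je^{-q_j},\quad c_j=\alpha_j\beta_j,\quad
f_j=\sum_{i\le j}\alpha_i,\quad g_j=\sum_{k>j}\beta_k,\quad P_j=f_jg_j ,$$
so that $P_0=P_N=0$. Between $q_j$ and $q_{j+1}$ we have $A-A_x=2e^{-x}f_j$ and $\bar A+\bar A_x=2e^xg_j$. Hence
\begin{equation}\label{Om}
\Omega_j:=\tfrac12\av Q_j=2\int_0^1(f_{j-1}+s\alpha_j)(g_{j-1}-s\beta_j)\,ds=P_{j-1}+P_j+\tfrac13c_j .
\end{equation}
Since $m=2\sum p_j\delta_{q_j}$ and $\bar m=2\sum r_j\delta_{q_j}$, the coefficients of $\delta'_{q_j}$ and $\delta_{q_j}$ in \eqref{ABP} and \eqref{Bob} give
\begin{equation}\label{ode}
\dot q_j=-\av H_j,\qquad \dot p_j=(\av H_j-\Omega_j)p_j,\qquad \dot r_j=-(\av H_j-\Omega_j)r_j .
\end{equation}
In the variables $\alpha_j,\beta_j$ the function $H$ cancels:
\begin{equation}\label{lat}
\dot\alpha_j=-\Omega_j\alpha_j,\qquad \dot\beta_j=\Omega_j\beta_j .
\end{equation}
This lattice is the peakon counterpart of the decoupling in \cite{HHNW}. Once it is solved, only the first equation of \eqref{ode} remains.

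Write $j^*=N+1-j$. The AB relation between the two sums in \eqref{ans} reads
\begin{equation}\label{AB}
q_j(t)=-q_{j^*}(-t),\quad r_j(t)=p_{j^*}(-t),\qquad\text{and hence}\quad \beta_j(t)=\alpha_{j^*}(-t).
\end{equation}
By the invariance of $H$ and $Q$, the map $(p_j,r_j,q_j)\mapsto(r_{j^*},p_{j^*},-q_{j^*})$ reverses time in \eqref{ode}. Likewise $R:(\alpha_j,\beta_j)\mapsto(\beta_{j^*},\alpha_{j^*})$ reverses time in \eqref{lat}. By uniqueness, \eqref{AB} holds for all $t$ if it holds at $t=0$. So for every $H$, every finite sum of peakons $A(x,0)$ generates a local solution of \eqref{ABP}.

The products $c_j$ are constant in time. We call the data \emph{balanced} if $c_1=\dots=c_N=c$. \emph{Generic AB data are balanced.} Indeed, if $A(x,0)=\sum_{i=1}^na_ie^{-|x-x_i|}$ and $x_i+x_k\ne0$ for all $i,k$, then no peak is shared, $N=2n$ and $c=0$.

For balanced data, $(e^{ct/3}\alpha_j,e^{-ct/3}\beta_j)$ satisfies the reduced lattice
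\begin{equation}\label{red}
\dot\alpha_j=-(P_{j-1}+P_j)\alpha_j,\qquad \dot\beta_j=(P_{j-1}+P_j)\beta_j .
\end{equation}
For FORQ peakons of equal mass this was observed in \cite{CS1}, which is also the source of the first Lax pair below.

\begin{lemma}\label{L1}
Every solution of \eqref{red} satisfies $\dot T_j=V_jT_j-T_jV_{j-1}$, where
$$T_j=\begin{pmatrix}1&\alpha_j\\-z\beta_j&1\end{pmatrix},\qquad
V_j=\begin{pmatrix}-\frac1{2z}-P_j&f_j/z\\-g_j&\frac1{2z}+P_j\end{pmatrix}.$$
It also satisfies $\dot K=KB-BK$, where $K$ and $B$ are the $N\times N$ matrices
\begin{equation}\label{K}
K_{ik}=g_{\max(i-1,k)}\,\alpha_k,\qquad
B_{ik}=\begin{cases}g_{i-1}\alpha_k,&k<i,\\-P_{i-1},&k=i,\\0,&k>i.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The off-diagonal entries of the first equation are \eqref{red}. Its diagonal entries are the identities
$$P_j-P_{j-1}=\alpha_jg_{j-1}-\beta_jf_j=\alpha_jg_j-\beta_jf_{j-1}.$$

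For the second equation, put $G_k=\sum_{l>k}\alpha_lg_{l-1}g_l$. Then $\dot g_k=g_kP_k+G_k$, because both sides vanish at $k=N$ and both decrease by $\beta_k(P_{k-1}+P_k)$ from $k-1$ to $k$. Fix $i,k$, and let $\mu=\max(i-1,k)$ and $Z=\sum_{k<l\le\mu}\alpha_lg_{l-1}$. Multiplying the matrices gives
$$(KB)_{ik}=\alpha_k(G_\mu+g_\mu Z-g_\mu P_{k-1}),\qquad (BK)_{ik}=\alpha_kg_\mu(P_k+Z-P_\mu).$$
The difference is $\alpha_k\dot g_\mu-(P_{k-1}+P_k)\alpha_kg_\mu=\dot K_{ik}$.
\end{proof}

Thus the quantities $\tr K^l$ are conserved for balanced data, whatever $H$ is. For arbitrary data, $\tr K=\sum_{i<k}\alpha_i\beta_k$. By the lemma only the terms $c_j/3$ in \eqref{lat} contribute to its derivative:
\begin{equation}\label{trK}
\frac d{dt}\tr K=\frac13\sum_{i<k}(c_k-c_i)\alpha_i\beta_k .
\end{equation}
For fixed nonzero $c_j$ this vanishes identically only in the balanced case.

Equation \eqref{trK} also shows that \emph{every solution of \eqref{lat} with nonnegative data is global}. Signs are preserved, $\tr K$ grows at most exponentially in $|t|$, and $0\le P_j\le\tr K$. So the $\Omega_j$ are bounded on bounded time intervals.

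We now solve the lattice by the factorization method that Symes used for the Toda lattice \cite{Sy}. The subscript $[j]$ denotes the leading $j\times j$ block of a matrix, or the first $j$ entries of a vector, and $\one$ is a column of ones.

\begin{theorem}\label{T1}
Let the initial data be real and balanced, and let $K_0$ be their matrix \eqref{K}. Put $F_0=0$ and
\begin{equation}\label{F}
F_j(t)=\alpha(0)_{[j]}^{\,T}\,\Big(\big(e^{tK_0}\big)_{[j]}\Big)^{-1}\one .
\end{equation}
Define $K_0^R$ and $F_j^R$ in the same way from the data reflected by $R$. Then the solution of \eqref{lat} is
\begin{equation}\label{sol}
\alpha_j(t)=e^{-ct/3}\big[F_j(t)-F_{j-1}(t)\big],\qquad
\beta_j(t)=e^{ct/3}\big[F^R_{j^*}(-t)-F^R_{j^*-1}(-t)\big].
\end{equation}
Its maximal interval of existence is the largest interval around $0$ on which no leading principal minor of $e^{tK_0}$ or $e^{-tK_0^R}$ vanishes. For AB data, $K_0^R=K_0$ and $F_j^R=F_j$.
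\end{theorem}

\begin{proof}
It suffices to treat \eqref{red}. The matrix $B$ is lower triangular and $B\one=0$. The matrix $C=K-B$ is upper triangular, with $C_{ik}=g_k\alpha_k$ for $i<k$ and $C_{kk}=g_k\alpha_k+P_{k-1}$. Therefore
$$(\alpha^TC)_k=(P_k+P_{k-1})\alpha_k=-\dot\alpha_k .$$
Define $L$ and $U$ by $\dot L=LB$, $\dot U=CU$ and $L(0)=U(0)=I$. They are invertible, and lower and upper triangular respectively. The quantities $L\one$, $\alpha^TU$ and $LKL^{-1}$ have zero derivative, so
$$L\one=\one,\qquad \alpha(t)^TU=\alpha(0)^T,\qquad LK=K_0L .$$
It follows that $\frac d{dt}(LU)=LKU=K_0LU$, and so $LU=e^{tK_0}$.

By triangularity, $(e^{tK_0})_{[j]}=L_{[j]}U_{[j]}$, $L_{[j]}\one=\one$ and $\alpha(0)_{[j]}^T=\alpha(t)_{[j]}^TU_{[j]}$. Hence the leading minors do not vanish while the solution exists, and $F_j(t)=\alpha(t)_{[j]}^T\one=f_j(t)$. This is the formula for $\alpha_j$. Applying it to the reflected solution gives the formula for $\beta_j$.

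If no minor vanished at a finite endpoint of the maximal interval, \eqref{sol} would stay bounded there and the solution could be continued.
\end{proof}

As a non-interlacing illustration, let all $n$ peaks of $A(x,0)$ lie in $x<0$, and let $a=f_n(0)\neq0$. The last $n$ columns of $K_0$ vanish, and its leading $n\times n$ block is $a\one\alpha(0)_{[n]}^T$. Then \eqref{F} gives
$$f_j(t)=\frac{a f_j(0)}{a+f_j(0)\,(e^{a^2t}-1)},\qquad 1\le j\le n .$$

Next we consider shared peaks with $c>0$. This is the class that contains the one-peakon solutions of \cite{LQ}.

\begin{theorem}\label{T2}
Fix $c>0$. The solutions of \eqref{lat} with $\alpha_j>0$, $c_j=c$ and $\beta_j(t)=\alpha_{j^*}(-t)$ correspond one-to-one to the real sequences
$$\theta_1>\dots>\theta_N,\qquad \theta_{k^*}=-\theta_k .$$
Put $E_k=c\sinh^2\theta_k$ and
\begin{equation}\label{tau}
\tau_j(t)=\sum_{I\subset\{1,\dots,N\},\ |I|=j}\
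\frac{\prod_{k\in I}e^{E_kt}\cosh\theta_k}{\prod_{k\in I,\ l\notin I}|\tanh\theta_k-\tanh\theta_l|}.
\end{equation}
Then the solution is $\alpha_j=\sqrt c\,e^{Y_j}$, $\beta_j=\sqrt c\,e^{-Y_j}$, where
\begin{equation}\label{Y}
Y_j(t)=\Big(\sum_{k=1}^NE_k-\frac c3\Big)t+\ln\frac{\tau_{j^*}(-t)}{\tau_j(t)} .
\end{equation}
\end{theorem}

The proof uses the following standard facts on orthogonal polynomials \cite{Ch}. Given positive $w_0,b_1,\dots,b_{N-1}$, let $\pi_j$ and $\sigma_j$ solve
\begin{equation}\label{rec}
u_{j+1}=su_j-b_ju_{j-1},\qquad (\pi_0,\pi_1)=(1,s),\quad(\sigma_0,\sigma_1)=(0,1).
\end{equation}
Then $w_0\sigma_N/\pi_N=\sum_k\nu_k/(s-s_k)$ with $s_1>\dots>s_N$, $s_{k^*}=-s_k$ and $\nu_{k^*}=\nu_k>0$. Every symmetric positive measure $\nu=\sum\nu_k\delta_{s_k}$ with $N$ atoms arises in this way exactly once. The $\pi_j$ with $j<N$ are its monic orthogonal polynomials, and their zeros are less than $s_1$. Their squared norms $w_j$ satisfy $b_j=w_j/w_{j-1}$ and
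$$w_0\cdots w_{j-1}=\Delta_j[\nu]:=\sum_{|I|=j}v_I^2\prod_{k\in I}\nu_k,\qquad v_I=\prod_{k,l\in I,\ k<l}(s_k-s_l).$$
Finally, $s_1<1$ if and only if $\pi_j(1)>0$ for all $j\le N$.

Steps 1--3 below treat the equal-mass case of the inverse problem of \cite{CS1,CS2} by means of these facts. Step 4 imposes the AB condition. It adapts the dual weights used for persymmetric Jacobi matrices \cite{BG} and for orthogonal polynomials on a finite set \cite{Bo}.

\begin{proof}
Again it suffices to treat \eqref{red}, with $\alpha_j=c/\beta_j$.

\emph{Step 1: a bijection.} Given $\beta_1,\dots,\beta_N>0$, put $\kappa_0=0$ and
$$\kappa_j=\frac{\beta_{j+1}}{\beta_j},\qquad b_j=\frac{\kappa_j}{(1+\kappa_{j-1})(1+\kappa_j)},\qquad w_0=\beta_1 .$$
Induction in \eqref{rec} gives $\pi_j(1)=\prod_{i<j}(1+\kappa_i)^{-1}>0$. So the atoms of $\nu$ lie in $(-1,1)$, and
\begin{equation}\label{kap}
\kappa_j=b_j\,\pi_{j-1}(1)/\pi_{j+1}(1).
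\end{equation}
Conversely, take a symmetric $\nu$ with $N$ atoms in $(-1,1)$ and define $\kappa_j>0$ by \eqref{kap}. Then \eqref{rec} gives $1+\kappa_j=\pi_j(1)/\pi_{j+1}(1)$, and the formula for $b_j$ follows. Thus $\beta\mapsto\nu$ is a bijection onto these measures. We write $s_k=\tanh\theta_k$, so that $E_k=cs_k^2/(1-s_k^2)$.

\emph{Step 2: the inverse map.} Multiplying the relations \eqref{kap} gives
$$\beta_j=\frac{w_{j-1}}{\pi_{j-1}(1)\pi_j(1)} .$$
Let $\hat\nu_k=(1-s_k^2)\nu_k$. For $i\le N-2$ put $\rho_i=\pi_{i+2}(1)/\pi_i(1)$. By parity, $(\pi_{i+2}-\rho_i\pi_i)/(s^2-1)$ is a monic polynomial of degree $i$. With respect to $\hat\nu$ it is orthogonal to all lower powers of $s$, and its inner product with $s^i$ is $\rho_iw_i$. Hence $\Delta_{j-1}[\hat\nu]=\Delta_{j-1}[\nu]\,\pi_{j-1}(1)\pi_j(1)$, and
\begin{equation}\label{inv}
\beta_j=\Delta_j[\nu]/\Delta_{j-1}[\hat\nu].
\end{equation}

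\emph{Step 3: time dependence.} Let $(\varphi_j,\psi_j)^T=T_j(\varphi_{j-1},\psi_{j-1})^T$. Eliminating $\varphi$ gives
$$\psi_{j+1}=(1+\kappa_j)\psi_j-\kappa_j(1+cz)\psi_{j-1}.$$
With $1+cz=s^{-2}$, this says that $s^j\pi_j(1)\psi_j$ solves \eqref{rec}. The initial vector $(0,1)^T$ gives the solution $\pi_j$, and $(1,0)^T$ gives $-z\beta_1s\,\sigma_j$. So for $M=T_N\cdots T_1$, using the symmetry of $\nu$,
$$W(z):=-\frac{M_{21}}{zM_{22}}=\sum_k\frac{s\,\nu_k}{s-s_k}=\sum_k\frac{\nu_k}{(1-s_k^2)(1-zE_k)} .$$
By Lemma \ref{L1}, $\dot M=V_NM-MV_0$. Its second row reads $\dot M_{22}=0$ and $\dot M_{21}=M_{21}/z+g_0M_{22}$. Also $W|_{z=0}=g_0$. Therefore the $s_k$ are constant and $\dot W=(W-W|_{z=0})/z$. Comparing partial fractions, and using $\nu_{k^*}=\nu_k$, we get
$$\nu_k(t)=\nu_k(0)e^{E_kt}.$$

\emph{Step 4: the AB condition.} Put $\gamma=c\prod_k(1-s_k^2)$, and define a symmetric measure $\eta$ on the same points by
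$$\eta_k=\frac{\gamma}{\hat\nu_k\,\pi_N'(s_k)^2}.$$
Let $v=v_{\{1,\dots,N\}}$. Counting factors gives $v_I^2\prod_{k\in I}\pi_N'(s_k)^{-2}=v_{I^c}^2/v^2$. Hence
\begin{equation}\label{dual}
\Delta_j[\eta]=\gamma^j\frac{\Delta_{N-j}[\hat\nu]}{\Delta_N[\hat\nu]},\qquad
\Delta_j[\hat\eta]=\gamma^j\frac{\Delta_{N-j}[\nu]}{\Delta_N[\nu]} .
\end{equation}
Since $\gamma\Delta_N[\nu]/\Delta_N[\hat\nu]=c$, formula \eqref{inv} assigns to $\eta$ the vector with entries $c/\beta_{j^*}=\alpha_{j^*}$. By Step 1, the AB condition holds at $t=0$ if and only if $\eta=\nu$ at $t=0$. By Step 3 this means
$$\nu_k(t)=\sqrt\gamma\;\frac{e^{E_kt}\cosh\theta_k}{|\pi_N'(s_k)|}.$$
So there is exactly one AB solution for each sequence $\theta$.

For this solution $\Delta_j[\nu(t)]=\gamma^{j/2}\tau_j(t)$, and the measure $\eta$ built from $\nu(-t)$ is $\nu(t)$. Now \eqref{inv} and the second identity in \eqref{dual} give
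$$\beta_j(t)=\sqrt\gamma\,\tau_N(-t)\frac{\tau_j(t)}{\tau_{j^*}(-t)}=\sqrt c\;e^{-t\sum_kE_k}\frac{\tau_j(t)}{\tau_{j^*}(-t)} .$$
Restoring the factor $e^{ct/3}$ yields \eqref{Y}.
\end{proof}

The next lemma controls collisions and the long-time behaviour. Put $e_j=E_{\lceil j/2\rceil}$, so that $e_1\ge\dots\ge e_N$ are the numbers $E_1,\dots,E_N$ in decreasing order.

\begin{lemma}\label{L2}
Let $N\ge2$.

(i) For all $t$ and $j$, $Y_{j+1}-Y_j\ge-2\ln\sinh\theta_1$. The inequality is strict if $N\ge3$, and it is an equality if $N=2$.

(ii) As $t\to+\infty$, $Y_j+(c/3+e_j)t$ has a finite limit, and $Y_{2k}-Y_{2k-1}\to-2\ln\sinh\theta_k$ for $k\le N/2$.
\end{lemma}

\begin{proof}
Note that $\alpha_j\beta_{j+1}=ce^{Y_j-Y_{j+1}}$.

(i) In Step 3 take $s=s_1$, $z=1/E_1$ and $(\varphi_0,\psi_0)=(0,1)$. Then $\psi_0=\psi_1=1$, $\psi_j>0$ for $j<N$, and $\psi_N=0$. For $1\le j<N$,
$$\psi_j-\psi_{j+1}=z\beta_{j+1}\sum_{i\le j}\alpha_i\psi_{i-1}\ \ge\ z\alpha_j\beta_{j+1}\psi_{j-1}>0 .$$
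Hence $z\alpha_j\beta_{j+1}\le(\psi_j-\psi_{j+1})/\psi_{j-1}\le1$. Equality requires $\psi_{j+1}=0$ and $\psi_j=\psi_{j-1}$, that is, $j=N-1=1$. In that case it does hold.

(ii) The functions $\tau_j(t)$ and $\tau_{j^*}(-t)$ are sums of exponentials with positive coefficients. Their largest exponents are $e_1+\dots+e_j$ and $-(e_j+\dots+e_N)$. This gives the first claim, and also $\dot Y_j\to-c/3-e_j$. Thus $P_{j-1}+P_j\to e_j$. Since $P_0=0$, we get $P_{2k-1}\to E_k$ and $P_{2k}\to0$. The second claim now follows from
$$0\le P_{2k-1}-\alpha_{2k-1}\beta_{2k}\le P_{2k-2}+P_{2k}. \qedhere$$
\end{proof}

The behaviour as $t\to-\infty$ follows from $Y_j(-t)=-Y_{j^*}(t)$.

\section{$N$-peakon solutions for special ABP systems}

Let $\tilde Q=(\bar A-\bar A_x)(A+A_x)$, which is $Q$ with $A$ and $\bar A$ interchanged. The four choices of \cite{LQ} are
$$H_1=0,\qquad H_2=\tfrac14(Q+\tilde Q),\qquad H_3=\tfrac14(Q-\tilde Q),\qquad H_4=\tfrac12Q .$$
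For these the positions can be found as well. Along with $\alpha_j,\beta_j$ we use
$$\tilde\alpha_j=r_je^{q_j},\qquad\tilde\beta_j=p_je^{-q_j}.$$
The two sets of variables are a real analogue of the complex conjugate coordinates of \cite{ACS}. They have the same products $c_j$.

Write the solution of \eqref{lat} with initial value $(\alpha(0),\beta(0))$ as $(\alpha_j(0)e^{y_j},\beta_j(0)e^{-y_j})$, where $y_j=-\int_0^t\Omega_j$. Define $\tilde y_j$ in the same way from the initial value $(\tilde\alpha(0),\tilde\beta(0))$. For balanced data, both $y_j$ and $\tilde y_j$ are read off from \eqref{sol}.

\begin{theorem}\label{T3}
The solution of \eqref{ode} is
$$q_j=q_j(0)+\xi_j,\qquad p_j=p_j(0)e^{y_j-\xi_j},\qquad r_j=r_j(0)e^{\xi_j-y_j},$$
where
$$\xi_j(t)=\begin{cases}
0,&H=H_1,\\
\frac12[y_j(t)+\tilde y_j(t)],&H=H_2,\\
\frac12[y_j(t)+\tilde y_j(-t)],&H=H_3,\\
y_j(t),&H=H_4.
\end{cases}$$
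It is valid as long as the lattice solutions that occur exist and $q_1<\dots<q_N$.
\end{theorem}

\begin{proof}
For $H_1$ and $H_4$, \eqref{ode} gives $\dot q_j=0$ and $\dot q_j=-\Omega_j$ respectively.

Now let $H=\frac14(Q+\epsilon\tilde Q)$ with $\epsilon=\pm1$, and let $\tilde\Omega_j$ be \eqref{Om} evaluated at $(\tilde\alpha,\tilde\beta)$. Then $\av H_j=\frac12(\Omega_j+\epsilon\tilde\Omega_j)$, and \eqref{ode} gives
$$\dot{\tilde\alpha}_j=(\Omega_j-2\av H_j)\tilde\alpha_j=-\epsilon\tilde\Omega_j\tilde\alpha_j,\qquad \dot{\tilde\beta}_j=\epsilon\tilde\Omega_j\tilde\beta_j .$$
So $(\tilde\alpha,\tilde\beta)$ is a second solution of \eqref{lat}, evaluated at time $\epsilon t$. Integrating $\dot q_j=-\av H_j$ gives $\xi_j$.

Conversely, the stated formulas give $p_je^{q_j}=\alpha_j(0)e^{y_j(t)}$ and $r_je^{q_j}=\tilde\alpha_j(0)e^{\tilde y_j(\epsilon t)}$, and similarly for $\beta_j$ and $\tilde\beta_j$. Differentiating them therefore returns \eqref{ode}.
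\end{proof}

Theorems \ref{T1} and \ref{T3} solve the four ABP systems for all balanced data, in particular for generic data. Neither theorem requires \eqref{AB}. With $c=0$ and $H=H_2$ they give all the non-overlapping peakon solutions of the Xia-Qiao system, interlacing or not.

We now turn to global solutions. Below, $Y_j$ and $\tilde Y_j$ are given by \eqref{Y} for two sequences $\theta$ and $\tilde\theta$ with the same $c>0$, and $N\ge2$. By Theorems \ref{T2} and \ref{T3}, formulas \eqref{E1}--\eqref{E4} contain all balanced AB solutions with $p_j,r_j>0$.

\medskip
\noindent{\bf Example 1.} For $H=0$ the equation is $m_t=-\frac12mQ$. For any constants $q_1<\dots<q_N$ with $q_{j^*}=-q_j$, it has the global solution
\begin{equation}\label{E1}
A=\sqrt c\sum_{j=1}^N\exp\big(Y_j(t)-q_j-|x-q_j|\big).
\end{equation}
All peaks stand still, and the $j$th decays at the rate $c/3+e_j$ as $t\to+\infty$.

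Write $S=\sinh\theta_1$ and $E=cS^2$. For $N=2$, $e^{Y_1}=Se^{-(c/3+E)t}$ and $e^{Y_2}=S^{-1}e^{-(c/3+E)t}$. For $N=3$,
$$\big(e^{Y_1},e^{Y_2},e^{Y_3}\big)=e^{-ct/3}\left(\frac{S^2}{\chi(t)},\ \frac{\chi(-t)}{\chi(t)},\ \frac{\chi(-t)}{S^2}\right),\qquad \chi(t)=1+e^{Et}\cosh\theta_1 .$$

Balance is not needed for existence. In fact, \emph{for every $t_1\le0$ and every finite sum $A_1$ of peakons with positive amplitudes, there is a global multi-peakon solution with $A(\cdot,t_1)=A_1$.}

To see this, let the $q_j$ be the peaks of $A_1$ together with their mirror images, and let $\alpha_j^1\ge0$ be the values of $p_je^{q_j}$ for $A_1$. For $\zeta$ in the box $\prod_j[0,\alpha_j^1]$, solve \eqref{lat} with $\alpha_j(0)=\zeta_j$ and $\beta_j(0)=\zeta_{j^*}$. This solution is global and has $\Omega_j\ge0$. Hence
$$\zeta_j\mapsto\alpha^1_j\exp\Big(-\int_{t_1}^0\Omega_j\,dt\Big)$$
maps the box continuously into itself. By Brouwer's theorem it has a fixed point, and at a fixed point $\alpha_j(t_1)=\alpha_j^1$.

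\medskip
\noindent{\bf Example 2.} For $H=\frac12(A\bar A-A_x\bar A_x)$ we obtain
\begin{equation}\label{E2}
A=\sqrt c\sum_{j=1}^N\exp\left(\frac{Y_j(t)-\tilde Y_j(t)}2-\Big|x-\frac{Y_j(t)+\tilde Y_j(t)}2\Big|\right).
\end{equation}
\emph{For $N\ge3$ the peaks stay strictly ordered for all real $t$ if and only if}
\begin{equation}\label{crit}
\sinh\theta_1\,\sinh\tilde\theta_1\le1 .
\end{equation}
Indeed, by Lemma \ref{L2} every gap exceeds $-\ln(\sinh\theta_1\sinh\tilde\theta_1)$, and the first gap tends to this number as $t\to+\infty$. For $N=2$ the gap equals this number, and the inequality \eqref{crit} must be strict.

Since $p_j/r_j=e^{Y_j-\tilde Y_j}$, we have $A=\bar A$ exactly when $\theta=\tilde\theta$. Otherwise some amplitude grows exponentially in one direction of time, by Lemma \ref{L2}(ii) and \eqref{AB}.

\medskip
\noindent{\bf Example 3.} For $H=\frac12(A\bar A_x-A_x\bar A)$ we obtain
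\begin{equation}\label{E3}
A=\sqrt c\sum_{j=1}^N\exp\left(\frac{Y_j(t)-\tilde Y_j(-t)}2-\Big|x-\frac{Y_j(t)+\tilde Y_j(-t)}2\Big|\right).
\end{equation}
By Lemma \ref{L2}(i) this is global whenever \eqref{crit} holds, strictly if $N=2$. As $t\to+\infty$, the $j$th peak has velocity $\frac12(\tilde e_{j^*}-e_j)$ and decay rate $c/3+\frac12(e_j+\tilde e_{j^*})$. So these peakons travel in general, although the single peakon of \cite{LQ} does not.

The choice $N=2$, $\sinh\theta_1=\sinh\tilde\theta_1=e^{-d}$ with $d>0$ gives the standing solution
$$A=\sqrt c\;e^{-(1/3+e^{-2d})ct}\big(e^{-|x+d|}+e^{-|x-d|}\big).$$
This is a special case of the two-peakon solution found in \cite{XQZ} for the unreduced system. If balance is given up, there are such solutions with any number of peaks.

\begin{theorem}\label{T4}
Let $\omega>0$, and let $q_1<\dots<q_N$ satisfy $q_{j^*}=-q_j$ and $q_{j+1}-q_j\ge\ln(1+\sqrt6)$. Then there are amplitudes $a_j=a_{j^*}>0$ such that, with $\Phi(x)=\sum_ja_je^{-|x-q_j|}$, the function $e^{-\omega t}\Phi(x)$ solves Examples 1 and 3, and $\Phi(x+\omega t)$ solves Examples 2 and 4.
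\end{theorem}

\begin{proof}
Take $p_j(0)=r_j(0)=a_j$, and put
$$\lambda_j^-=\sum_{i<j}a_ie^{q_i-q_j},\qquad \lambda_j^+=\sum_{k>j}a_ke^{q_j-q_k}.$$
Then $\Omega_j(0)=\frac13a_j^2+a_j(\lambda_j^-+\lambda_j^+)+2\lambda_j^-\lambda_j^+$.

On the compact convex set $\{0\le a_j=a_{j^*}\le\sqrt{3\omega}\}$, a geometric series gives $\lambda_j^\pm<\sqrt{\omega/2}$. So the equation
$$\tfrac13X^2+X(\lambda_j^-+\lambda_j^+)+2\lambda_j^-\lambda_j^+=\omega$$
has exactly one positive root $X_j(a)$, and $X_j=X_{j^*}\le\sqrt{3\omega}$. By Brouwer's theorem the continuous map $a\mapsto X(a)$ has a fixed point, and there $\Omega_j(0)=\omega$ for all $j$.

The $\Omega_j$ do not change when all $\alpha_i$ are multiplied, and all $\beta_i$ divided, by one number. Hence $y_j=\tilde y_j=-\omega t$, and Theorem \ref{T3} gives the result.
\end{proof}

\noindent{\bf Example 4.} For $H=\frac12Q$ the equation is $m_t=\frac12(mQ)_x$. With constants $d_j=-d_{j^*}$ we obtain
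\begin{equation}\label{E4}
A=\sqrt c\sum_{j=1}^N\exp\big(-d_j-|x-d_j-Y_j(t)|\big).
\end{equation}
By Lemma \ref{L2}(i) it is global if $d_{j+1}-d_j>2\ln\sinh\theta_1$ for all $j$. It is bounded, and $A\ne\bar A$ unless all $d_j$ vanish. As $t\to\pm\infty$ it splits into bound pairs with velocities $-c(\frac13+\sinh^2\theta_k)$, $k\le N/2$. For odd $N$ there is in addition a single peakon with velocity $-c/3$.

\medskip
It remains to discuss the $N$-peakon systems written in \cite{LQ} for Examples 2 and 4. There each peak is its own mirror image: $q_j(-t)=-q_j(t)$ and $r_j(t)=p_j(-t)$. Thus all the peaks meet at the origin at $t=0$, with $p_j(0)=r_j(0)=:a_j$. Several standing peaks cannot do this, so that ansatz misses the standing multi-peakons above.

We call such a solution a \emph{collision solution} if its peaks are distinct for small $t>0$, and we label them from left to right at those times. Its values for $t<0$ are then fixed by the AB relation.

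\begin{theorem}\label{T5}
For every $N$, Examples 2 and 4 have the same collision solutions, and these satisfy $A=\bar A$. For positive amplitudes and $N\ge3$, a collision solution exists if and only if
\begin{equation}\label{dom}
a_1\ge a_2+3(a_3+\dots+a_N),
\end{equation}
and it is then unique. For $N=2$ the condition is $a_1>a_2$.
\end{theorem}

\begin{proof}
The lattice \eqref{lat} is polynomial and so has no singularity at the collision. At $t=0$ we have $\alpha=\beta=\tilde\alpha=\tilde\beta=a$, and hence $y=\tilde y$. For both examples Theorem \ref{T3} gives $q_j=y_j$ and $p_j=r_j=a_j$ for $t>0$. This is a solution exactly when $y_1<\dots<y_N$ for small $t>0$.

Now $\dot y_{j+1}-\dot y_j=\Omega_j-\Omega_{j+1}$, and at $t=0$
$$\Omega_j-\Omega_{j+1}=(a_j+a_{j+1})\Big[\sum_{i<j}a_i-\sum_{i>j+1}a_i+\frac{a_j-a_{j+1}}3\Big].$$
For $N=2$ this difference is constant in time, which gives the condition $a_1>a_2$.

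Let $N\ge3$. The case $j=1$ shows that \eqref{dom} is necessary. If \eqref{dom} holds, the bracket is positive for $j\ge2$, because $a_1>3(a_3+\dots+a_N)$. It is also positive for $j=1$, unless \eqref{dom} is an equality. In that case $\Omega_1=\Omega_2>\Omega_3>\dots>\Omega_N$ at $t=0$. Since $\Omega_1-\Omega_2=\frac13(a_1^2-a_2^2)-P_2$ for all $t$, we find at $t=0$
$$\ddot y_2-\ddot y_1=-\dot P_2=\sum_{i\le2<k}a_ia_k(\Omega_i-\Omega_k)>0 .$$
So the first gap opens in this case too.
\end{proof}

For instance, no ordering of the amplitudes $1,2,3$ gives a collision solution.

\section{Summary and discussion}

The peakons of all the ABP systems \eqref{ABP} are governed by the single lattice \eqref{lat}. For balanced data, which include generic AB data, this lattice has Lax pairs and the closed-form solution \eqref{sol}. In the four examples of \cite{LQ} the positions are explicit too, and each example has global $N$-peakon solutions for every $N$.

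This settles two points raised in \cite{LQ}. First, the loss of translation invariance does not rule out standing decaying multi-peakons. Second, the coincidence of the two-peakons of Examples 2 and 4 extends to collision solutions with any $N$. The reason is that these solutions have $A=\bar A$, in which case both examples reduce to the local FORQ equation. The families \eqref{E2} and \eqref{E4} show that the two examples differ in general.

If products at the peaks are defined by the average of the one-sided limits, as in \cite{ACS,CS1,CS2}, then the term $c_j/3$ drops out of \eqref{Om}. The proof of Theorem \ref{T1} uses only \eqref{red}. With that rule, Theorems \ref{T1} and \ref{T3} therefore solve the four examples for all data, after the factors $e^{\mp ct/3}$ are omitted.

Some questions are not answered here. With the rule of \cite{LQ}, we have no general closed form for unbalanced data, and \eqref{trK} shows that the spectrum of $K$ is then in general not conserved. For a general $H$, the positions still have to be found from the first equation of \eqref{ode}. Apart from Theorem \ref{T5}, we have not continued solutions through collisions.

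\begin{thebibliography}{00}
\bibitem{AM} Ablowitz, M. J. and Musslimani, Z. H. Integrable nonlocal nonlinear Schr\"odinger equation. {\it Phys. Rev. Lett.} {\bf 110} (2013), 064105.
\bibitem{ACS} Anco, S. C., Chang, X. K. and Szmigielski, J. The dynamics of conservative peakons in the NLS hierarchy. arXiv:1711.01429.
\bibitem{BG} de Boor, C. and Golub, G. H. The numerically stable reconstruction of a Jacobi matrix from spectral data. {\it Linear Algebra Appl.} {\bf 21} (1978), 245--260.
\bibitem{Bo} Borodin, A. Duality of orthogonal polynomials on a finite set. {\it J. Stat. Phys.} {\bf 109} (2002), 1109--1120.
\bibitem{CHS} Chang, X. K., Hu, X. B. and Szmigielski, J. Multipeakons of a two-component modified Camassa-Holm equation and the relation with the finite Kac-van Moerbeke lattice. {\it Adv. Math.} {\bf 299} (2016), 1--35.
\bibitem{CS1} Chang, X. K. and Szmigielski, J. Lax integrability and the peakon problem for the modified Camassa-Holm equation. {\it Commun. Math. Phys.} {\bf 358} (2018), 295--341.
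\bibitem{CS2} Chang, X. K. and Szmigielski, J. Vibrations of an elastic bar, isospectral deformations, and modified Camassa-Holm equations. arXiv:1905.11400.
\bibitem{Ch} Chihara, T. S. {\it An Introduction to Orthogonal Polynomials.} Gordon and Breach, 1978.
\bibitem{DZ} Dong, F. and Zhou, L. Inverse spectral problem and peakons of an integrable two-component Camassa-Holm system. {\it J. Nonlinear Math. Phys.} {\bf 25} (2018), 290--308.
\bibitem{GLOQ} Gui, G., Liu, Y., Olver, P. J. and Qu, C. Wave-breaking and peakons for a modified Camassa-Holm equation. {\it Commun. Math. Phys.} {\bf 319} (2013), 731--759.
\bibitem{HHNW} Hay, M., Hone, A. N. W., Novikov, V. S. and Wang, J. P. Remarks on certain two-component systems with peakon solutions. arXiv:1805.03323.
\bibitem{KR} Karlsen, K. H. and Rybalko, Y. On the well-posedness of a nonlocal (two-place) FORQ equation via a two-component peakon system. {\it J. Math. Anal. Appl.} {\bf 529} (2024); see also arXiv:2402.04723.
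\bibitem{LH} Lou, S. Y. and Huang, F. Alice-Bob physics: coherent solutions of nonlocal KdV systems. {\it Sci. Rep.} {\bf 7} (2017), 869.
\bibitem{LQ} Lou, S. Y. and Qiao, Z. J. Alice-Bob peakon systems. {\it Chin. Phys. Lett.} {\bf 34} (2017), 100201; arXiv:1705.07395.
\bibitem{SL} Shuaib, B. and Lundmark, H. Non-interlacing peakon solutions of the Geng-Xue equation. arXiv:1812.09173.
\bibitem{SQQ} Song, J. F., Qu, C. Z. and Qiao, Z. J. A new integrable two-component system with cubic nonlinearity. {\it J. Math. Phys.} {\bf 52} (2011), 013503.
\bibitem{Sy} Symes, W. W. The QR algorithm and scattering for the finite nonperiodic Toda lattice. {\it Physica D} {\bf 4} (1982), 275--280.
\bibitem{V} Volpert, A. I. The spaces BV and quasilinear equations. {\it Math. USSR-Sb.} {\bf 2} (1967), 225--267.
\bibitem{XQ} Xia, B. Q. and Qiao, Z. J. A new two-component integrable system with peakon solutions. {\it Proc. R. Soc. A} {\bf 471} (2015), 20140750.
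\bibitem{XQZ} Xia, B. Q., Qiao, Z. J. and Zhou, R. G. A synthetical two-component model with peakon solutions. {\it Stud. Appl. Math.} {\bf 135} (2015), 248--276.
\end{thebibliography}
\end{document}
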